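\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Fractal connectivity in high dimensions]{Fractal connectivity in high dimensions:\\ finite sample tests and the optimal detection boundary}
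\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multivariate scale invariant signal is fractally connected when the scaling of each cross-covariance is fixed by that of the two components involved. Available tests of this property are asymptotic and concern a single pair of Gaussian components. We construct a test for $m$ components observed at $n$ times, where $m$ may be far larger than $n$. Its level exceeds the nominal one by at most $1/(mn)$ for every jointly self-similar linear fractional motion, Gaussian or stable, whatever the Hurst exponents and the dependence among components. For Hadamard fractional Brownian motion in discrete time we determine the minimax detection boundary. If the correlation matrix $R$ satisfies $\tr R^2\le\tau$ and at most $s$ pairs depart from fractal connectivity, the smallest detectable squared departure has order $s\log(1+\tau/s)/n$. The test attains this order for all $s$ and $\tau$ at once, provided $n\ge C\log^3(mn)$ and no four components are nearly collinear. The same statistics locate the departing pairs with control of the false discovery rate. The construction rests on a decoupling theorem: the signs of wavelet coefficients with logarithmically many vanishing moments split one sample path into independent replicates, up to an explicit error in total variation.
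\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multivariate scaling}

Recordings of brain activity, network traffic and asset prices often consist of many signals, none of which has a characteristic time scale. The basic model is a stationary increment process $X=(X_1,\dots,X_m)$ such that
\begin{equation}\label{e:ss}
\{(X_i(ct))_{i\le m}\}_{t\in\R}\stackrel{\rm fdd}{=}\{(c^{h_i}X_i(t))_{i\le m}\}_{t\in\R},\qquad c>0.
\end{equation}
In the Gaussian case, $X$ is an entry-wise scaling operator fractional Brownian motion (OfBm) \cite{DP,CAA}.

\subsection{Fractal connectivity}

Under \eqref{e:ss}, the covariance of $X_i$ and $X_j$ scales with exponent $h_i+h_j$, so their correlation is the same at all scales. This is \emph{fractal connectivity} \cite{ABMB}. Departures from it have been reported in brain imaging \cite{CAH}, and are studied in time series analysis as power laws in coherency \cite{SH}. To model them, Wendt, Didier, Combrexelle and Abry \cite{WDCA} introduced Hadamard fractional Brownian motion (HfBm). Each pair then has a correlation coefficient $\rho_{ij}$ and an exponent $2h_{ij}$ of its own, and the departure is measured by
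\begin{equation}\label{e:delta}
\delta_{ij}=h_i+h_j-2h_{ij}\ge0 .
\end{equation}
Improving on \cite{WSAA}, they derived a test of $\delta_{ij}=0$ from the asymptotic normality of wavelet regression estimators, for a fixed pair with $\rho_{ij}\ne0$.

\subsection{Large networks}

The applications, however, concern whole networks, with $p=m(m-1)/2$ pairs. Pairwise limit theorems do not suffice there. A sum of $p$ squared standardized statistics may fluctuate on a scale as small as $m$, so the null mean of each term must be known up to $o(1/m)$. That mean depends on unknown exponents and correlations. Moreover, common factors make the $p$ statistics strongly dependent.

Work on high-dimensional scaling and long memory has dealt with other targets, such as Hurst exponents \cite{ABDW,LAWD} or covariance and precision matrices \cite{ZKW}. Finite sample tests of self-similarity have been calibrated by Monte Carlo for univariate fractional Brownian motion (fBm) \cite{Ang}. The closest results for independent data concern the equality of two covariance or correlation matrices. They treat dense alternatives \cite{LC}, a few large differences \cite{CZZW,ZHZL}, or sparse weak differences under weak dependence \cite{CGQ}. Even in that setting, we know of no detection boundary that covers every sparsity and every strength of dependence.

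\subsection{Goals, contributions and outline}

We ask when fractal connectivity of a large network can be tested from one sample path, and answer in four steps. The models are defined in Section \ref{s:model}.

First, we show that one path contains nearly independent replicates of its wavelet sign pattern, with the same law at two scales (Section \ref{s:wav}). The error bound is explicit and does not involve the Hurst exponents or the cross-dependence.

Second, we obtain a randomization test with a finite sample level guarantee in any dimension. It detects an HfBm with correlation matrix $R=(\rho_{ij})$ as soon as
\begin{equation}\label{e:crit}
\sum_{i<j}\big(e^{\,c\,n\rho_{ij}^2\delta_{ij}^2}-1\big)\ \ge\ C\tr R^2 .
\end{equation}

Third, we prove a matching lower bound. This identifies the minimax boundary $s\log(1+\tau/s)/n$ for all sparsities $s$ and all bounds $\tau$ on $\tr R^2$. The same boundary follows for two-sample correlation testing. These results are in Section \ref{s:test}.

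Fourth, we locate the departing pairs with error control, also under the high frequency corrections allowed in \cite{WDCA} (Section \ref{s:net}).

Several ingredients are borrowed. Wavelet decorrelation for a fixed number of vanishing moments is classical \cite{Fl,CAA,PTA}; here that number grows and the conclusion is in total variation. Randomization over approximately independent blocks appears in \cite{CRS}. Mixtures of products $\prod(1+\lambda V)$ come from testing by betting \cite{WR}, and the multiple testing rule is that of \cite{WaR}. The lower bound uses Ingster's second moment method. When $\tau\asymp m$, our boundary has the form known for sparse Gaussian sequences \cite{Ba,CCT}; see \cite{KG} for the effect of known correlation there. The proofs are collected in the Appendix.

\section{Multivariate scaling models}\label{s:model}

Throughout, $m\ge2$, and $\alpha\in(0,1/4)$ is the nominal level. The null model is the following.

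\begin{definition}\label{d:LFM}
Let $0<\nu\le2$. Let $M$ be a symmetric $\nu$-stable random measure on $\R\times\Omega$ with control measure $dx\otimes\Lambda(d\omega)$ (see \cite{ST}). A \emph{linear fractional motion} (LFM) of index $\nu$ is a process with nonzero components
$$
X_i(t)=\int\{K_i(t-x,\omega)-K_i(-x,\omega)\}\,M(dx,d\omega),\qquad i=1,\dots,m,
$$
where $0<h_i<1$, $\eta_i=h_i-1/\nu$, $A_i,A_i'\in L^\nu(\Lambda)$, and
$$
K_i(t,\omega)=\begin{cases}A_i(\omega)\,t_+^{\eta_i}+A_i'(\omega)\,t_-^{\eta_i},&\eta_i\ne0,\\ A_i(\omega)\sign t+A_i'(\omega)\log|t|,&\eta_i=0.\end{cases}
$$
\end{definition}

An LFM has stationary increments and satisfies \eqref{e:ss}. The functions $A_i,A_i'$, which govern the cross-dependence, are arbitrary.

\begin{example}\label{ex:ofbm}
Every entry-wise scaling OfBm with $0<h_i<1$, time reversible or not, is an LFM of index 2. To see this, apply the Fourier transform in \cite[Theorem 3.2]{DP} to each row of the spectral representation \cite[Theorem 3.1]{DP}. For $\nu<2$, the class contains linear fractional stable motions and symmetric stable L\'evy processes.
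\end{example}

Put $c_h=\Gamma(2h+1)\sin(\pi h)/(2\pi)$. The increments of standard fBm have spectral density
$$
\varphi_h(x)=2\pi c_h\,|1-e^{\ii x}|^2\sum_{k\in\Z}|x+2\pi k|^{-1-2h}\asymp|x|^{1-2h},\qquad |x|\le\pi,
$$
normalized so that $\varphi_{1/2}\equiv1$. Our procedures are invariant under rescaling of components, so we omit the variance parameters.

\begin{definition}\label{d:HfBm}
Let $(\rho_{ij})$ and $(h_{ij})$ be symmetric matrices, with $\rho_{ii}=1$ and $h_{ii}=h_i$. An \emph{ideal HfBm} is a centered Gaussian process on $\Z$ with
$$
\E X_i(t)X_j(t')=\tfrac12\rho_{ij}\big(|t|^{2h_{ij}}+|t'|^{2h_{ij}}-|t-t'|^{2h_{ij}}\big).
$$
Its increments have spectral density $f_{ij}=\rho_{ij}\varphi_{h_{ij}}$. A \emph{regularized HfBm} is a centered Gaussian process on $\R$ with
$$
\E X_i(t)X_j(t')=\int_\R\frac{(e^{\ii tx}-1)(e^{-\ii t'x}-1)}{x^2}f_{ij}(x)\,dx,\qquad f_{ij}(x)=\rho_{ij}c_{h_{ij}}|x|^{1-2h_{ij}}g_{ij}(x).
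$$
In both cases we set $h_{ij}=(h_i+h_j)/2$ when $\rho_{ij}=0$.
\end{definition}

\begin{remark}
Up to the factor $c_{h_{ij}}$, regularized HfBm is the process of \cite{WDCA}. The ideal covariance underlies the variance formulas of that paper, where it is shown that on $\R$ it forces $\delta_{ij}=0$. On $\Z$ there is no such obstruction, since $\varphi_{h_{ij}}/(\varphi_{h_i}\varphi_{h_j})^{1/2}\asymp|x|^{\delta_{ij}}$ is bounded. If all $\delta_{ij}$ vanish, letting $x\to0$ in $f$ shows that $(\rho_{ij}c_{h_{ij}})$ is positive semidefinite. The process is then the restriction of an LFM, as in Example \ref{ex:ofbm}.
\end{remark}

Results on power use the following conditions, for a fixed $\kappa\ge4$.

\medskip
\noindent{\sc Assumption (H1)}: $1/\kappa\le h_{ij}\le1-1/\kappa$ and $\delta_{ij}\ge0$ for all $i,j$.

\smallskip
\noindent{\sc Assumption (H2)}: every principal submatrix $f_I$ of $f$ of order at most four satisfies $f_I\succeq\kappa^{-1}\diag f_I$ almost everywhere.

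\smallskip
\noindent{\sc Assumption (H3)}: in the regularized case, $|g_{ij}(x)-1|\le\kappa\min\{1,|x|^{2h_{ij}+1/\kappa}\}$.
\medskip

Let $\cH(\kappa)$ be the class of ideal HfBm satisfying (H1) and (H2). The conditions on $g_{ij}$ in \cite{WDCA} imply (H3) for some $\kappa$.

\begin{example}
Let $Y$ be any ideal HfBm satisfying (H1). Let the $\xi_i$ be standard fBm of indices $h_i$, independent of each other and of $Y$. Then $X_i=(1-1/\kappa)^{1/2}Y_i+\kappa^{-1/2}\xi_i$ defines an element of $\cH(\kappa)$. Thus strong common factors are allowed, and $\tr R^2$ may have any order between $m$ and $m^2$.
\end{example}

\section{Wavelet-based analysis}\label{s:wav}

\subsection{Wavelet signs}

We observe $X(1),\dots,X(n)$. Let $\psi_0,\dots,\psi_{2N-1}$ be a real Daubechies high-pass filter with $N\ge2$ vanishing moments, and assume $n\ge30N$. At scale $q\in\{1,2\}$, put
$$
d_i(q,u)=\sum_{l=0}^{2N-1}\psi_lX_i(u+ql).
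$$
Divide time into $B=\lfloor n/(30N)\rfloor$ consecutive blocks of length $30N$. Split each block into a fine window of length $10N$, analyzed at scale 1, and a coarse window of length $20N$, analyzed at scale 2. If the window of scale $q$ in block $b$ is $[v,v+10Nq)$, we retain only the signs
$$
S_i(b,q,t)=\sign d_i\big(q,\,v+q(3N+2t)\big),\qquad t=0,\dots,N-1,\quad i=1,\dots,m.
$$
The observations involved lie at distance at least $3Nq$ from both ends of the window. The signs are unaffected by polynomial trends of degree less than $N$. For each pair $e=(i,j)$, $i<j$, the two scales are compared through
\begin{equation}\label{e:V}
V_{e,b}=\frac1{2N}\sum_{t=0}^{N-1}\big\{S_i(b,1,t)S_j(b,1,t)-S_i(b,2,t)S_j(b,2,t)\big\}\in[-1,1].
\end{equation}
Write $V_b=(V_{e,b})_e\in\R^p$.

\subsection{Decoupling}

Let $P$ be the joint law of the $2B$ sign arrays, one for each window. Let $P^\otimes$ be the product of their $2B$ marginal laws.

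\begin{theorem}\label{t:dec}
For every LFM of index $\nu$, the $2B$ sign arrays have the same law, and
$$
d_{\rm TV}(P,P^\otimes)\le mn\,2^{-\nu(N-1)/4}.
$$
\end{theorem}

In the Gaussian case, $N\ge1+4\log_2(mn)$ makes the error at most $1/(mn)$, however strong the long memory. The next result describes the alternatives.

\begin{proposition}\label{p:HfBm}
There is $K=K(\kappa)\ge1$ such that the following hold for all $X\in\cH(\kappa)$ and $N\ge2$.
\begin{itemize}
\item[$(i)$] $d_{\rm TV}(P,P^\otimes)\le K(mn)^{3/2}2^{-N}$.
\item[$(ii)$] Under $P^\otimes$ the vectors $V_b$ are i.i.d. Their mean $\mu$ satisfies $|\mu_{ij}|\ge|\rho_{ij}|\delta_{ij}/K$, and $\mu_{ij}=0$ when $\delta_{ij}=0$.
\item[$(iii)$] Their covariance matrix is $\Sigma/N$, where $\max_e\Sigma_{ee}\le K$ and $\|\Sigma\|_F\le K\tr R^2$.
\end{itemize}
\end{proposition}

\section{Statistical test for fractal connectivity}\label{s:test}

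\subsection{Procedure}

Fix $\gamma>0$ and put $\sigma=\gamma\sqrt{N/B}$. For $Z$ standard normal, let $\lambda=\sigma Z\,1_{\{|\sigma Z|\le1/2\}}$, and write $\E_\lambda$ for integration over $\lambda$ alone. For $\epsilon\in\{\pm1\}^B$, define
\begin{equation}\label{e:E}
E_e(\epsilon)=\E_\lambda\prod_{b=1}^B(1+\lambda\epsilon_bV_{e,b})\ge0,\qquad T(\epsilon)=\sum_e\big(E_e(\epsilon)-1\big).
\end{equation}
Let $E_e$ and $T$ be the values at $\epsilon=(1,\dots,1)$. The test rejects fractal connectivity when
\begin{equation}\label{e:test}
\widehat p:=2^{-B}\,\#\{\epsilon:T(\epsilon)\ge T\}\le\alpha .
\end{equation}
No exponent, correlation or variance is estimated. Small means of $V_{e,b}$ contribute quadratically to $T$ and large means exponentially, so one statistic serves both dense and sparse departures.

\subsection{Significance}

\begin{theorem}\label{t:level}
For every $\gamma>0$ and every LFM of index $\nu$, the test \eqref{e:test} rejects with probability at most $\alpha+mn\,2^{-\nu(N-1)/4}$. This is at most $\alpha+1/(mn)$ when $N\ge1+(8/\nu)\log_2(mn)$.
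\end{theorem}

Assumptions (H1)--(H3) play no role here. In particular, $R$ may be singular or undefined, and any of the correlations may vanish.

\subsection{Test power}

For results on power we fix $\gamma\le\{4K(2\kappa)\}^{-1/2}$. The positive constants $c,C$ depend only on $\kappa$, $\gamma$ and $\alpha$, and may change between occurrences.

\begin{theorem}\label{t:power}
There are $c,C$ with the following property. Suppose that
\begin{equation}\label{e:size}
N\ge1+4\log_2(mn),\qquad n\ge CN^2\log m .
\end{equation}
If $X\in\cH(\kappa)$ satisfies \eqref{e:crit}, the test \eqref{e:test} rejects with probability at least $1-\alpha$.
\end{theorem}

With $N=\lceil1+4\log_2(mn)\rceil$, condition \eqref{e:size} holds when $n\ge C\log^3(mn)$. The dimension may therefore be as large as $\exp(cn^{1/3})$.

\begin{example}
Suppose $\delta_{ij}\ge\delta$ on a set of pairs that carries a fixed fraction of $\tr R^2=\sum_{i,j}\rho_{ij}^2$. Since $e^y-1\ge y$, condition \eqref{e:crit} holds once $\delta$ exceeds a constant multiple of $n^{-1/2}$. The dimension does not enter. This is so even if $|\rho_{ij}|\asymp m^{-1/2}\ll n^{-1/2}$, when no single pair can be distinguished from an independent pair.
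\end{example}

\subsection{Detection boundary}

Let $2m\le\tau\le m^2$ and $1\le s\le p$. Let $\cH_0(\tau)$ consist of the $X\in\cH(\kappa)$ with $\tr R^2\le\tau$ and all $\delta_{ij}=0$. Let $\cH_1(\tau,s,\varepsilon)$ consist of the $X\in\cH(\kappa)$ with
$$
\tr R^2\le\tau,\qquad\#\{i<j:\delta_{ij}>0\}\le s,\qquad\sum_{i<j}\rho_{ij}^2\delta_{ij}^2\ge\varepsilon^2 .
$$
The weight $\rho_{ij}$ is natural: doubling the scale changes the correlation by $\rho_{ij}(1-2^{-\delta_{ij}})\asymp\rho_{ij}\delta_{ij}$. The following is our main result.

\begin{theorem}\label{t:minimax}
There are $c,C$ such that, for $n\ge C\log^3(mn)$ and all $s,\tau$ as above, the following hold with
$$
\varepsilon_*^2=\frac sn\log\Big(1+\frac\tau s\Big).
$$
\begin{itemize}
\item[$(i)$] If $\varepsilon\ge C\varepsilon_*$, the test \eqref{e:test} with $N=\lceil1+4\log_2(mn)\rceil$ has type I error at most $\alpha+1/(mn)$ on $\cH_0(\tau)$, and type II error at most $\alpha$ on $\cH_1(\tau,s,\varepsilon)$.
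\item[$(ii)$] If $\varepsilon\le c\,\varepsilon_*$, then for every test based on $X(1),\dots,X(n)$, the largest type I error on $\cH_0(\tau)$ and the largest type II error on $\cH_1(\tau,s,\varepsilon)$ sum to at least $1-\alpha$.
\end{itemize}
\end{theorem}

The test knows neither $s$ nor $\tau$. The boundary $\varepsilon_*^2$ has order $(\log m)/n$ for one departing pair and saturates at $\tau/n$ for $s\ge\tau$. Strong dependence thus moves the transition between sparse and dense departures from $s\asymp m$ to $s\asymp\tr R^2$.

\begin{corollary}\label{c:iid}
Consider two independent samples of size $n\ge C\log m$ from centered Gaussian laws with correlation matrices $R_1,R_2$. Assume that $\tr R_1^2,\tr R_2^2\le\tau$, and that their principal submatrices of order at most four have eigenvalues at least $1/\kappa$. We test $R_1=R_2$ against the alternative that at most $s$ entries above the diagonal differ and $\|R_1-R_2\|_F\ge\varepsilon$. Then the minimax boundary is again $\varepsilon\asymp\varepsilon_*$, and it is attained by a test of level at most $\alpha$ that does not depend on $s$ or $\tau$.
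\end{corollary}

\section{Locating departures from fractal connectivity}\label{s:net}

The statistics $E_e$ also identify the pairs responsible for a rejection. The \emph{threshold rule} selects the pairs with $E_e\ge p/\alpha$. The \emph{step-up rule} of \cite{WaR} selects the $r$ largest $E_e$, where $r$ is maximal such that the $r$th largest is at least $p/(\alpha r)$. Its selection contains that of the threshold rule. By the \emph{error rates} we mean the probability that the threshold rule selects a null pair, and the false discovery rate of the step-up rule.

\begin{theorem}\label{t:fdr}
Let $X$ be any $m$-variate process. Call $(i,j)$ null if $(X_i,X_j)$ is an LFM of index at least $\nu$. If $N\ge1+(8/\nu)\log_2(mn)$, then for every $\gamma>0$ both error rates are at most $\alpha+1/n$.
\end{theorem}

A regularized HfBm scales exactly only in the coarse scale limit, so we sample it with a large step $a$.

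\begin{theorem}\label{t:reg}
Assume \eqref{e:size}. Let $X$ be a regularized HfBm satisfying (H1)--(H3), and call $(i,j)$ null if $\delta_{ij}=0$. Apply the two rules to $X(a),X(2a),\dots,X(na)$, where $a\ge1$ and
$$
\zeta:=\sqrt n\,a^{-2\min_ih_i}\le c .
$$
Then both error rates are at most $\alpha+C(\zeta+1/n)$. Moreover, with probability at least $1-\alpha$, both rules select every pair such that
$$
n\rho_{ij}^2\delta_{ij}^2a^{-2\delta_{ij}}\ge C\log m .
$$
The same statements hold for $X\in\cH(\kappa)$, with $a=1$ and $\zeta=0$.
\end{theorem}

\begin{remark}
The condition on $a$ does not involve $m$. For $X\in\cH(\kappa)$, the threshold rule recovers the departing pairs exactly, with probability at least $1-2\alpha-C/n$, if each of them satisfies $n\rho_{ij}^2\delta_{ij}^2\ge C\log m$. By Theorem \ref{t:minimax} with $s=1$, this order cannot be lowered.
\end{remark}

\section{Conclusion}

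Fractal connectivity of an entire network can be tested from one sample path, with a finite sample guarantee that covers long memory, infinite variance and arbitrary cross-dependence. For ideal HfBm, the difficulty of the problem is determined by the number of departing pairs and by $\tr R^2$, and a single test is rate optimal throughout.

The results have limits. The constants are conservative, and we report no numerical study. Power is proved only for Gaussian alternatives, with $\gamma$ small in terms of $\kappa$. For regularized HfBm we establish the pairwise rules but not the optimal global boundary. That boundary, and the case of components observed after an unknown linear mixing, are left open.

\begin{thebibliography}{99}\small
\bibitem{ABDW} P. Abry, B. C. Boniece, G. Didier and H. Wendt. On high-dimensional wavelet eigenanalysis. \emph{Ann. Appl. Probab.} 34, 2024.
\bibitem{ABMB} S. Achard, D. S. Bassett, A. Meyer-Lindenberg and E. Bullmore. Fractal connectivity of long-memory networks. \emph{Phys. Rev. E} 77:036104, 2008.
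\bibitem{Ang} D. Angelini. Distribution-based inference on self-similarity under long-range dependence via Gr\"unwald--Letnikov filtering. arXiv:2606.27932.
\bibitem{Ba} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8, 2002.
\bibitem{Bh} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{CRS} I. A. Canay, J. P. Romano and A. M. Shaikh. Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 2017.
\bibitem{CZZW} J. Chang, W. Zhou, W.-X. Zhou and L. Wang. Comparing large covariance matrices under weak conditions on the dependence structure and its application to gene clustering. \emph{Biometrics} 73, 2017.
\bibitem{CGQ} S. X. Chen, B. Guo and Y. Qiu. Multi-level thresholding test for high dimensional covariance matrices. arXiv:1910.13074.
\bibitem{CAH} P. Ciuciu, P. Abry and B. J. He. Interplay between functional connectivity and scale-free dynamics in intrinsic fMRI networks. \emph{NeuroImage} 95, 2014.
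\bibitem{CAA} J.-F. Coeurjolly, P.-O. Amblard and S. Achard. Wavelet analysis of the multivariate fractional Brownian motion. \emph{ESAIM Probab. Stat.} 17, 2013.
\bibitem{CCT} O. Collier, L. Comminges and A. B. Tsybakov. Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45, 2017.
\bibitem{Da} I. Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.
\bibitem{DP} G. Didier and V. Pipiras. Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} 17, 2011.
\bibitem{Fl} P. Flandrin. Wavelet analysis and synthesis of fractional Brownian motion. \emph{IEEE Trans. Inform. Theory} 38, 1992.
\bibitem{KG} S. Kotekal and C. Gao. Minimax rates for sparse signal detection under correlation. arXiv:2110.12966.
\bibitem{LC} J. Li and S. X. Chen. Two sample tests for high-dimensional covariance matrices. \emph{Ann. Statist.} 40, 2012.
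\bibitem{LAWD} C.-G. Lucas, P. Abry, H. Wendt and G. Didier. Bootstrap-driven graph learning for multivariate self-similarity analysis. arXiv:2612.46528.
\bibitem{PTA} V. Pipiras, M. S. Taqqu and P. Abry. Bounds for the covariance of functions of infinite variance stable random variables with applications to central limit theorems and wavelet-based estimation. \emph{Bernoulli} 13, 2007.
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman and Hall, 1994.
\bibitem{SH} R. J. Sela and C. M. Hurvich. The averaged periodogram estimator for a power law in coherency. \emph{J. Time Series Anal.} 33, 2012.
\bibitem{WaR} R. Wang and A. Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B} 84, 2022.
\bibitem{WR} I. Waudby-Smith and A. Ramdas. Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. B} 86, 2024.
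\bibitem{WDCA} H. Wendt, G. Didier, S. Combrexelle and P. Abry. Multivariate Hadamard self-similarity: testing fractal connectivity. arXiv:1701.04366.
\bibitem{WSAA} H. Wendt, A. Scherrer, P. Abry and S. Achard. Testing fractal connectivity in multivariate long memory processes. \emph{Proc. IEEE ICASSP}, 2009.
\bibitem{ZKW} P. S. Zhai, M. Kolar and W. B. Wu. Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219.
\bibitem{ZHZL} C. Zhou, F. Han, X. Zhang and H. Liu. An extreme-value approach for testing the equality of large U-statistic based correlation matrices. arXiv:1502.03211.
\end{thebibliography}

\appendix
\bigskip
\noindent\textbf{Appendix: proofs}

\medskip
Appendices \ref{a:wav}, \ref{a:test} and \ref{a:net} prove the results of Sections \ref{s:wav}, \ref{s:test} and \ref{s:net}. In Appendix \ref{a:wav}, constants depend only on $\kappa$. No unspecified constant depends on $m$, $n$ or $N$.

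\section{Section \ref{s:wav}}\label{a:wav}

\subsection{The filter}

Put $\Psi(z)=\sum_l\psi_lz^l$. By \cite[Section 6.1]{Da}, $|\Psi(z)|^2+|\Psi(-z)|^2=2$ for $|z|=1$, and
$$
\Psi(z)=\Big(\frac{1-z}2\Big)^NQ(z),\qquad Q(z)Q(1/z)=2\sum_{k<N}\binom{N-1+k}k\Big(\frac{2+z+1/z}4\Big)^k,
$$
where $Q$ is a real polynomial of degree $N-1$. The reversed filter has the same form, with $\pm Q^*(z)=\pm z^{N-1}Q(1/z)$ in place of $Q$.

\begin{lemma}\label{l:filter}
The following hold for the filter and for its reversal. We have $|\Psi(e^{\ii x})|\le\min\{\sqrt2,|x|^N\}$. The function $\theta\mapsto\Psi(e^{-\theta})$ has constant sign on $(0,\infty)$, and for some $b_N\in(0,1]$,
\begin{equation}\label{e:Psi}
b_N\theta^Ne^{-3N\theta/2}\le|\Psi(e^{-\theta})|\le b_N\theta^N .
\end{equation}
\end{lemma}

\begin{proof}
On the unit circle, $|Q|=|Q^*|$ is largest at $z=1$, where $Q(1)^2=\binom{2N}N\le4^N$. This gives the first claim. By the maximum principle, $|Q|$ and $|Q^*|$ are at most $|Q(1)|$ on the unit disc. For $0<z\le1$ we have $(2+z+1/z)/4\ge1$, hence $Q(z)Q^*(z)\ge z^{N-1}Q(1)^2$. Therefore $z^{N-1}|Q(1)|\le|Q(z)|\le|Q(1)|$, and likewise for $Q^*$. Take $b_N=2^{-N}|Q(1)|$ and use $\theta e^{-\theta/2}\le1-e^{-\theta}\le\theta$.
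\end{proof}

For $y>0$ and $\eta<N$,
\begin{equation}\label{e:Lap}
\sum_l\psi_l(y+l)^\eta=\frac1{\Gamma(-\eta)}\int_0^\infty\theta^{-\eta-1}\Psi(e^{-\theta})e^{-\theta y}\,d\theta .
\end{equation}
This is immediate for $\eta<0$ and extends by analytic continuation. Differentiating at $\eta=0$ shows that $\sum_l\psi_l\log(y+l)$ is minus the same integral with $\eta=0$.

\subsection{Linear fractional motions}\mbox{}

\smallskip
\noindent{\sc Proof of Theorem \ref{t:dec}}: The arrays have the same law by \eqref{e:ss} and stationarity of the increments, since signs ignore the factors $2^{h_i}$.

Consider one retained coefficient $d=d_i(q,u)=\int F\,dM$. By scaling we may take $q=1$, so that $F(x,\omega)=\sum_l\psi_lK_i(u+l-x,\omega)$. Fix $\omega$, and let $x$ lie at distance $y>0$ from $[u,u+2N-1]$ on a given side. Then $F$ is a constant multiple of the integral in \eqref{e:Lap}, with $\eta=\eta_i$, for the filter or its reversal. By Lemma \ref{l:filter}, there is $A\ge0$ not depending on $y$ such that
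$$
A(y+3N/2)^{\eta_i-N}\le|F|\le Ay^{\eta_i-N}.
$$
Since $\nu(N-\eta_i)-1=\nu(N-h_i)$, integration gives
$$
\int_{3N}^\infty|F|^\nu dy\le2^{-\nu(N-h_i)}\int_0^\infty|F|^\nu dy .
$$
Write $d=d^\circ+d'$, where $d^\circ$ is the integral over the $x$ in the window of $d$. Summing over the two sides and integrating in $\omega$, we find that the scale parameters satisfy
$$
\|d'\|^\nu\le\beta\|d\|^\nu,\qquad \beta=2^{-\nu(N-1)}<1 .
$$

The variables $d^\circ$ and $d'$ are independent and symmetric, and $d^\circ\neq0$ almost surely. Hence $\Pr(\sign d\ne\sign d^\circ)\le\frac12\Pr(|d'|\ge|d^\circ|)$. We claim that this is at most $\beta^{1/4}$, which is clear if $\beta>1/2$. A standard symmetric $\nu$-stable variable $\xi$ has moments
$$
\E|\xi|^r=\frac{2^r\,\Gamma(\frac{1+r}2)\Gamma(1-r/\nu)}{\sqrt\pi\,\Gamma(1-r/2)},\qquad-1<r<\nu .
$$
For $r=\nu/4\le1/2$, the reflection formula yields
$$
\E|\xi|^r\,\E|\xi|^{-r}\le\frac{\Gamma(3/4)\Gamma(5/4)}{\cos(\pi r/2)}\le\frac\pi2 .
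$$
If $\beta\le1/2$, then $\|d'\|^\nu\le2\beta\|d^\circ\|^\nu$. Markov's inequality for $|d'/d^\circ|^r$ bounds the probability of a sign change by $(\pi/4)(2\beta)^{1/4}\le\beta^{1/4}$, as claimed.

The arrays formed from the $\sign d^\circ$ are independent across windows, because the windows are disjoint. There are $2BNm\le mn/15$ signs in all. So both $P$ and $P^\otimes$ lie within $mn\beta^{1/4}/15$ of the law of these arrays. \qed

\subsection{Covariances of sign products}

We use the arcsine formula $\E\sign Z_1\sign Z_2=(2/\pi)\arcsin r_{12}$ for standard Gaussian variables with correlation $r_{12}$, and the following four-point bound.

\begin{lemma}\label{l:four}
Let $Z_1,\dots,Z_4$ be standard and jointly Gaussian, with correlations $r_{ab}$, and let $s_a=\sign Z_a$. Suppose that $Z_1\ne Z_2$, $Z_3\ne Z_4$, and that the correlation matrix of the distinct variables among them has eigenvalues at least $c_0>0$. Then $|\Cov(s_1s_2,s_3s_4)|$ is at most $C(c_0)$ times
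\begin{multline}\label{e:four}
|r_{13}r_{24}|+|r_{14}r_{23}|+|r_{12}|\big(|r_{13}r_{14}|+|r_{23}r_{24}|\big)+|r_{34}|\big(|r_{13}r_{23}|+|r_{14}r_{24}|\big)\\
+|r_{12}r_{34}|\big(r_{13}^2+r_{14}^2+r_{23}^2+r_{24}^2\big).
\end{multline}
\end{lemma}

\begin{proof}
If two variables coincide, say $Z_1=Z_3$, the arcsine formula bounds the covariance by $|r_{24}|+|r_{12}r_{34}|=|r_{13}r_{24}|+|r_{14}r_{23}|$.

Otherwise, view the covariance as a function $\Phi(r)$ on the open convex set $\mathcal C\subset\R^6$ of positive definite correlation matrices. It is real analytic. Represent each monomial in its Taylor series at $0$ by a multigraph on $\{1,2,3,4\}$, and call $13,14,23,24$ the cross edges. Replacing $Z_a$ by $-Z_a$ changes the sign of $\Phi$, so every vertex has odd degree. In particular, the number of cross edges is even. It is nonzero, since $\Phi$ vanishes when all cross correlations do. Up to symmetry there are three cases.
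\begin{itemize}
\item Two disjoint cross edges occur. The monomial is divisible by $r_{13}r_{24}$.
\item The cross edges that occur are $13$ and $14$. Vertex 2 needs an edge, so the monomial is divisible by $r_{12}r_{13}r_{14}$.
\item Only $13$ occurs. Its multiplicity is even, and vertices 2 and 4 need edges, so the monomial is divisible by $r_{12}r_{34}r_{13}^2$.
\end{itemize}
Thus every Taylor monomial is divisible by one of the ten monomials $w$ in \eqref{e:four}.

Now fix $r^*\in\mathcal C$, and let $J$ be the set of its vanishing coordinates. Let $w_J$ be the factor of $w$ that involves the coordinates in $J$. Suppose that $r_J^k$, for a multi-index $k$, is divisible by no $w_J$. Then $\partial_J^k\Phi$ vanishes near $0$ on the slice $\mathcal C\cap\{r_J=0\}$. The slice is convex, so $\partial_J^k\Phi$ vanishes on all of it by analyticity. Hence every term of the Taylor series at $r^*$ is divisible by some $w_J$. Near $r^*$ it follows that $|\Phi|\le C\sum_w|w_J|\le C'\sum_w|w|$, since the other factors of $w$ stay away from zero. The correlation matrices with eigenvalues at least $c_0$ form a compact subset of $\mathcal C$, and the result follows.
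\end{proof}

\begin{lemma}\label{l:frob}
Let $z(t)\in\R^m$ be a stationary Gaussian sequence with standard components. Assume that any four or fewer of the $z_i(t)$ have a correlation matrix with eigenvalues at least $c_0$. Assume also that, for a correlation matrix $R=(\rho_{ij})$,
$$
\sum_{t\in\Z}\{\E z_i(0)z_j(t)\}^2\le C_0\rho_{ij}^2,\qquad 1\le i,j\le m .
$$
For $N\ge1$ and $i<j$, put $U_{ij}=N^{-1}\sum_{t<N}\sign z_i(t)\sign z_j(t)$. Then the entries of $N\Cov U$ are bounded by $C$, and its Frobenius norm by $C\tr R^2$, where $C=C(c_0,C_0)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:four} to $z_i(t),z_j(t),z_k(t'),z_l(t')$. Each term of \eqref{e:four} has exactly two factors that depend on $t'-t$. Summing over $t,t'$ with the Cauchy--Schwarz inequality, we bound $N|\Cov(U_{ij},U_{kl})|$ by $C$ times \eqref{e:four}, with the correlations $r$ replaced by the corresponding entries of $R$. This proves the first claim.

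Put $\tau=\tr R^2$ and $R_i=\sum_j\rho_{ij}^2$. Then $\sum_iR_i=\tau$ and $R_i=(R^2)_{ii}\le\|R\|_{\rm op}\le\sqrt\tau$. Summed over $i,j,k,l$, the squares of the three types of terms give
$$
\sum\rho_{ik}^2\rho_{jl}^2=\tau^2,\qquad\sum\rho_{ij}^2\rho_{ik}^2\rho_{il}^2=\sum_iR_i^3\le\tau^2,\qquad\sum\rho_{ij}^2\rho_{kl}^2\rho_{ik}^4=\sum_{i,k}R_iR_k\rho_{ik}^4\le\tau^2 .\qedhere
$$
\end{proof}

\noindent{\sc Proof of Proposition \ref{p:HfBm}}: The sequence $d(1,2t)$, $t\in\Z$, has spectral density $F_{ij}=\rho_{ij}u_{h_{ij}}$, where
$$
u_h(2x)=\tfrac12\{w_h(x)+w_h(x+\pi)\},\qquad w_h(x)=2\pi c_h|\Psi(e^{\ii x})|^2\sum_k|x+2\pi k|^{-1-2h}.
$$
We have $w_h\ge c|\Psi(e^{\ii x})|^2$, and $w_h\le C$ by Lemma \ref{l:filter}. Since $|\Psi(z)|^2+|\Psi(-z)|^2=2$, it follows that $c\le u_h\le C$, uniformly in $N$. The inequality in (H2) is preserved by scalar filtering and by aliasing. Hence $F_I\succeq c\,\mathrm{Id}$ for $|I|\le4$. By Parseval's identity, the standardized sequence therefore satisfies the assumptions of Lemma \ref{l:frob}. Its lag zero correlations $r_{ij}$ satisfy $|r_{ij}|\asymp|\rho_{ij}|$.

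The process $(2^{-h_i}X_i(2t))_i$ is an ideal HfBm with correlations $\rho_{ij}2^{-\delta_{ij}}$ and the same exponents. It inherits (H2) in the same way. So Lemma \ref{l:frob} applies at scale 2 with the same $R$, and the lag zero correlations there are $r_{ij}2^{-\delta_{ij}}$. The two windows of a block are independent under $P^\otimes$, which gives $(iii)$. Statement $(ii)$ follows from $0\le\delta_{ij}\le2$ and
$$
\mu_{ij}=\pi^{-1}\{\arcsin r_{ij}-\arcsin(r_{ij}2^{-\delta_{ij}})\}.
$$

For $(i)$, take coefficients of $X_i$ and $X_j$ at scales $q,q'$ in different windows, and put $h=h_{ij}$. Their supports are separated by $\Delta\ge3N(q+q')\ge6N\sqrt{qq'}$. Applying \eqref{e:Lap} to the convolution of the two filters, and then \eqref{e:Psi}, we bound their covariance in absolute value by
$$
C\int_0^\infty\theta^{-2h-1}(q\theta)^N(q'\theta)^Ne^{-\theta\Delta}d\theta=C\,\Gamma(2N-2h)(qq')^N\Delta^{2h-2N}.
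$$
The right-hand side decreases in $\Delta$. At $\Delta=3N(q+q')$ it is at most $C(2N)^{2N}(12N)^2(6N)^{-2N}\le C4^{-N}$. The variances are bounded below, so the correlations obey the same bound.

Let $G$ be the correlation matrix of all retained coefficients, and $G_0$ its block diagonal part, with one block for each window. Then $\|G-G_0\|_{\rm op}\le Cmn4^{-N}$. By \cite[Theorem X.1.1]{Bh}, $\|G^{1/2}-G_0^{1/2}\|_{\rm op}^2\le\|G-G_0\|_{\rm op}$. Couple $z=G^{1/2}\xi$ and $z^0=G_0^{1/2}\xi$, with $\xi$ standard Gaussian. By the arcsine formula, the signs of $z_k$ and $z_k^0$ differ with probability at most $\|z_k-z_k^0\|_{L^2}\le C(mn)^{1/2}2^{-N}$. A union bound completes the proof. \qed

\section{Section \ref{s:test}}\label{a:test}

\noindent{\sc Proof of Theorem \ref{t:level}}: Under $P^\otimes$, the $2B$ arrays are i.i.d. Exchanging the two arrays of block $b$ replaces $V_b$ by $-V_b$. So the law of $(V_1,\dots,V_B)$ is invariant under the group $\{\pm1\}^B$. On each orbit of this group, $\widehat p\le\alpha$ holds for a fraction at most $\alpha$ of the group elements. Hence $P^\otimes(\widehat p\le\alpha)\le\alpha$, and Theorem \ref{t:dec} applies. \qed

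\subsection{Upper bounds}

In the next two lemmas, $N\ge1$, and $V_1,\dots,V_B$ are any i.i.d.\ vectors in $[-1,1]^p$ with mean $\mu$ and covariance $\Sigma/N$. We assume $\max_e\Sigma_{ee}\le K$, $K\ge1$ and $\gamma^2\le1/(4K)$. Put
$$
x_e=\sqrt{BN}\,|\mu_e|,\qquad\bar x_e=\min\{x_e,\sqrt{B/N}\},\qquad c_1=\gamma^2/128 .
$$

\begin{lemma}\label{l:strong}
If $\bar x_e\ge21/\gamma$, then $\Pr\{E_e<\exp(c_1\bar x_e^2)\}\le2\exp(-c_1\bar x_e^2)$.
\end{lemma}

\begin{proof}
Drop the index $e$. By symmetry we may assume $\mu>0$. Note that $N\mu^2\le N\mu=x\sqrt{N/B}\le x/\bar x$. Bernstein's inequality and Chernoff's bound give, respectively,
\begin{gather*}
\Pr\Big(\sum_bV_b<\frac{B\mu}2\Big)\le\exp\Big(-\frac{x^2}{8(K+N\mu/3)}\Big)\le\exp\Big(-\frac{\bar x^2}{8(K+1)}\Big),\\
\Pr\Big(\sum_bV_b^2>2B\Big(\frac KN+\mu^2\Big)\Big)\le\exp\Big(-\frac{BK}{3N}\Big).
\end{gather*}
Both bounds are at most $\exp(-c_1\bar x^2)$. Assume that neither event occurs. Let $\gamma\bar x/8\le z\le\gamma\bar x/4$, so that $\sigma z\le1/2$. Since $\log(1+y)\ge y-y^2$ for $|y|\le1/2$,
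$$
\sum_b\log(1+\sigma zV_b)\ge\frac{\gamma zx}2-2\gamma^2z^2(K+N\mu^2)\ge\frac{\gamma zx}2-\frac{z^2x}{\bar x}\ge\frac{\gamma zx}4\ge z^2 .
$$
The integrand in \eqref{e:E} is nonnegative. Integrating over this range of $z$ only, we get $E\ge\gamma\bar x\,(8\sqrt{2\pi})^{-1}\exp(c_1\bar x^2)\ge\exp(c_1\bar x^2)$.
\end{proof}

\begin{lemma}\label{l:power}
There is $C=C(\gamma,\alpha)$ with the following property. If $B\ge CN$, $\|\Sigma\|_F\le\tau$ with $\tau>0$, and $\sum_e\{\exp(c_1\bar x_e^2)-1\}\ge C\tau$, then $\Pr(\widehat p\le\alpha)\ge1-\alpha/2$.
\end{lemma}

\begin{proof}
Choose $A$ with $A^{-1}+A^{-2}\le\alpha^2/8$. Then choose $L\ge21/\gamma$ with $4e^{-c_1L^2}\le\alpha/8$ and $(A+1)e^{-c_1L^2}\le1/4$. We may assume $B/N\ge L^2$. Call a pair weak if $x_e\le L$ and strong otherwise, and let $\cW$ and $\cS$ be the two sets of pairs. Put
$$
D=\sum_{e\in\cW}x_e^2,\qquad Y=\sum_{e\in\cS}\exp(c_1\bar x_e^2),\qquad T_\cW(\epsilon)=\sum_{e\in\cW}(E_e(\epsilon)-1).
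$$
Then $(A+1)|\cS|\le Y/4$. Below, $C_L$ depends only on $L$.

\emph{Step 1: the critical value.} Let $\epsilon$ be uniform and independent of the data. Then $\E E_e(\epsilon)=1$. Put $y_{ee'}=N\,\E V_{e,1}V_{e',1}=\Sigma_{ee'}+N\mu_e\mu_{e'}$. For weak pairs, $N|\mu_e\mu_{e'}|=x_ex_{e'}/B\le1$, so $\gamma^2|y_{ee'}|\le1/2$. The law of $\lambda$ is symmetric, and $(\E Z^r)^2\le r!$. Hence
\begin{equation}\label{e:flip}
\Cov\big(E_e(\epsilon),E_{e'}(\epsilon)\big)=\sum_{r\ge2\ {\rm even}}\binom Br(\E\lambda^r)^2\Big(\frac{y_{ee'}}N\Big)^r\le\sum_{r\ge2\ {\rm even}}(\gamma^2y_{ee'})^r\le2\gamma^4y_{ee'}^2 .
\end{equation}
It follows that $\E T_\cW(\epsilon)^2\le\tau^2+(D/B)^2$. Put $u=A(\tau+D/B+|\cS|)$. Chebyshev's inequality for $T_\cW(\epsilon)$ and Markov's inequality for $\sum_\cS E_e(\epsilon)$ give $\Pr(T(\epsilon)\ge u)\le\alpha^2/8$. Therefore, except on a set of data of probability at most $\alpha/8$, at most a fraction $\alpha$ of the $\epsilon$ satisfy $T(\epsilon)\ge u$. It remains to show that $T\ge u$ with probability at least $1-\alpha/4$.

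\emph{Step 2: weak pairs.} Since $\sigma\le1/2$, we have $\E\lambda^2\ge\sigma^2\E[Z^2;|Z|\le1]$. By the symmetry of $\lambda$,
$$
\E E_e-1=\E_\lambda(1+\lambda\mu_e)^B-1\ge\binom B2\mu_e^2\,\E\lambda^2\ge c_2x_e^2,
$$
where $c_2=c_2(\gamma)>0$. Next, $\E(1+\lambda V_{e,1})(1+\lambda'V_{e',1})=(1+\lambda\mu_e)(1+\lambda'\mu_{e'})+\lambda\lambda'\Sigma_{ee'}/N$ for fixed $\lambda,\lambda'$. The binomial theorem gives
$$
\Cov(E_e,E_{e'})=\sum_{r=1}^B\binom Br\Big(\frac{\Sigma_{ee'}}N\Big)^ra_{r,e}\,a_{r,e'},\qquad a_{r,e}=\E_\lambda\lambda^r(1+\lambda\mu_e)^{B-r}.
$$
We have $B|\lambda\mu_e|\le x_e|Z|$ and $\E\lambda=0$. For weak $e$, therefore,
$$
|a_{1,e}|\le\sigma\,\E|Z|(e^{x_e|Z|}-1)\le C_L\sigma x_e,\qquad a_{r,e}^2\le\sigma^{2r}\,\E Z^{2r}\,\E e^{2L|Z|}\le C_L(2\sigma^2)^rr! .
$$
Summed over $e,e'\in\cW$, the terms with $r=1$ contribute at most $C_L\|\Sigma\|_FD$. Those with $r\ge2$ contribute at most $C_L\sum_{e,e'}\sum_{r\ge2}(2\gamma^2|\Sigma_{ee'}|)^r\le C_L\|\Sigma\|_F^2$. So the observed value $T_\cW$ has variance at most $C_L(\tau D+\tau^2)$. By Chebyshev's inequality, with probability at least $1-\alpha/8$,
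$$
T_\cW\ge c_2D/2-C_1\tau,\qquad C_1=C_1(\gamma,\alpha).
$$

\emph{Step 3: strong pairs.} By Lemma \ref{l:strong}, the strong pairs with $E_e<\exp(c_1\bar x_e^2)$ account on average for at most $2e^{-c_1L^2}Y$ of the sum $Y$. By Markov's inequality, $\sum_\cS E_e\ge Y/2$ with probability at least $1-\alpha/8$.

On the events of Steps 2 and 3, and for $B\ge4A/c_2$,
$$
T-u\ge c_2D/4+Y/4-(C_1+A)\tau .
$$
Since $C\tau\le\sum_e\{\exp(c_1\bar x_e^2)-1\}\le C_LD+Y$, the right-hand side is nonnegative for large $C$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{t:power}}: By Proposition \ref{p:HfBm}$(i)$ and \eqref{e:size}, $d_{\rm TV}(P,P^\otimes)\le K(mn)^{-5/2}\le\alpha/2$. We apply Lemma \ref{l:power} under $P^\otimes$, with $\tau=K\tr R^2\le Km^2$. Since $BN\ge n/60$,
\begin{equation}\label{e:x}
x_{ij}^2\ge\frac{n\rho_{ij}^2\delta_{ij}^2}{60K^2},\qquad\frac BN\ge\frac n{60N^2}.
\end{equation}
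If $\bar x_e=x_e$ for all $e$, the condition of the lemma follows from \eqref{e:crit}. Otherwise one term of the sum equals $\exp(c_1B/N)-1$. By \eqref{e:size}, this exceeds any prescribed multiple of $m^2$ when $C$ is large. \qed

\medskip
\noindent{\sc Proof of Theorem \ref{t:minimax}$(i)$}: The type I error is bounded by Theorem \ref{t:level}. Let $c,C$ be the constants in \eqref{e:crit}, with $C\ge1$, and suppose that $cn\varepsilon^2\ge Cs\log(1+\tau/s)$. At most $s$ terms in \eqref{e:crit} are nonzero. By Jensen's inequality and then Bernoulli's inequality, their sum is at least
$$
s\big(e^{cn\varepsilon^2/s}-1\big)\ge s\big\{(1+\tau/s)^C-1\big\}\ge C\tau .
$$
So Theorem \ref{t:power} applies. \qed

\subsection{Lower bound}\mbox{}

\smallskip
\noindent{\sc Proof of Theorem \ref{t:minimax}$(ii)$}: We group the components into clusters and hide a random matching among the clusters. Put
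$$
w=\min\{\lfloor\tau/m\rfloor,\lfloor\sqrt s\rfloor,\lfloor m/2\rfloor\},\qquad m_0=\lfloor m/w\rfloor,\qquad k=\min\{\lfloor s/w^2\rfloor,\lfloor m_0/2\rfloor\},
$$
and $m_1=m_0-k\ge k\ge1$. For a small $c_0\in(0,1)$, set
$$
u=c_0\log(1+m_1/k),\qquad\bar\varphi=\sup\varphi_{1/4},\qquad\rho^2=u/(2n\bar\varphi^2).
$$
Then $\rho^2\bar\varphi^2\le1/2$, because $n\ge\log(1+m)$.

\emph{Step 1: the processes.} Consider latent standard Brownian motions $Y_1,\dots,Y_k$ and $Y_1',\dots,Y_{m_1}'$, on $\Z$. Under $\mathbb P_0$ they are independent. For an injection $\pi:\{1,\dots,k\}\to\{1,\dots,m_1\}$, let $\mathbb P_\pi$ be the law under which each $(Y_l,Y'_{\pi(l)})$ is an ideal HfBm with correlation $\rho$ and cross exponent $1/4$. These pairs and the remaining latent processes are independent. The law exists since $\rho\bar\varphi<1$.

Assign $w$ components to each latent process, and let each of them equal $(\text{latent process}+\xi_i)/\sqrt2$. Here the $\xi_i$ are further independent standard Brownian motions. Any leftover component is $\xi_i$ itself. The spectral density of the increments has unit diagonal and dominates $\mathrm{Id}/2$, so $X\in\cH(\kappa)$. Since $2kw\le m$ and $\tau\ge2m$,
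$$
\tr R^2\le m+mw/4+kw^2\rho^2/2\le m+mw/2\le\tau .
$$
Under $\mathbb P_0$ all $\delta_{ij}$ vanish. Under $\mathbb P_\pi$, exactly $kw^2\le s$ pairs depart, each with $\rho_{ij}=\rho/2$ and $\delta_{ij}=1/2$.

\emph{Step 2: the separation.} The function $\ell(s,y)=s\log(1+y/s)$ is homogeneous of degree one, increasing in both arguments, and at most $y$. We have
$$
kw^2\ge\tfrac14\min\{s,mw\},\qquad m_1w^2\ge\tfrac14mw,\qquad mw\ge\tfrac14\min\{\tau,m\sqrt s\}.
$$
Also, $\ell(s,m\sqrt s)\ge\frac12\ell(s,m^2)\ge\frac12\ell(s,\tau)$. Hence
$$
\ell(kw^2,m_1w^2)\ge\tfrac{\log2}4\,\ell(s,mw)\ge\tfrac{\log2}{32}\,\ell(s,\tau).
$$
So under $\mathbb P_\pi$ we have $\sum_{i<j}\rho_{ij}^2\delta_{ij}^2=kw^2\rho^2/16\ge c'c_0\,\varepsilon_*^2$, with $c'>0$ absolute.

\emph{Step 3: the second moment.} The observations are obtained from the latent processes by the same randomization under all hypotheses. It therefore suffices to compare the laws of the first $n$ latent increments. Diagonalize the $n\times n$ covariance matrix of fractional Gaussian noise of index $1/4$, whose eigenvalues $\theta_t$ lie in $[0,\bar\varphi]$. In this basis the data are $n$ independent vectors, with covariance matrices
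$$
\begin{pmatrix}\mathrm{Id}&\rho\theta_t\Pi\\\rho\theta_t\Pi^\top&\mathrm{Id}\end{pmatrix},
$$
where $\Pi$ is the $k\times m_1$ matrix of $\pi$. For symmetric $A,A'$ of norm less than one, the densities of $\mathcal N(0,\mathrm{Id}+A)$ and $\mathcal N(0,\mathrm{Id}+A')$ with respect to $\mathcal N(0,\mathrm{Id})$ have inner product $\det(\mathrm{Id}-AA')^{-1/2}$. Thus the likelihood ratios $L_\pi=d\mathbb P_\pi/d\mathbb P_0$ satisfy
$$
\E_0L_\pi L_{\pi'}=\prod_t\det(\mathrm{Id}-\rho^2\theta_t^2\,\Pi\Pi'^\top)^{-1}.
$$

Let $\pi$ be uniform. By symmetry, we may take $\pi'$ to be the inclusion of $\{1,\dots,k\}$. The determinant then factors over the cycles of $\pi$ inside $\{1,\dots,k\}$. A cycle of length $j$ contributes
$$
\prod_t\{1-(\rho\theta_t)^{2j}\}^{-1}\le\exp\{2n(\rho\bar\varphi)^{2j}\}\le\exp(2^{1-j}u)\le1+v_j,\qquad v_j=2^{1-j}(e^u-1).
$$
Expand the product of the factors $1+v_j$ as a sum over collections of disjoint cycles. There are $(k)_J/\prod_j(j^{n_j}n_j!)$ collections with $n_j$ cycles of length $j$, where $J=\sum_jjn_j$ and $(k)_J$ is the falling factorial. Each is contained in $\pi$ with probability $1/(m_1)_J$. Since $(k)_J/(m_1)_J\le(k/m_1)^J$, the average $\bar L$ of the $L_\pi$ satisfies
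$$
\E_0\bar L^2\le\exp\Big\{\sum_{j\ge1}\frac{v_j}j\Big(\frac k{m_1}\Big)^j\Big\}\le\exp\Big\{\frac{2k}{m_1}(e^u-1)\Big\}\le e^{2c_0}.
$$
The last step uses $(1+y)^{c_0}\le1+c_0y$. The mixture of the $\mathbb P_\pi$ is therefore within $\frac12(e^{2c_0}-1)^{1/2}$ of $\mathbb P_0$ in total variation. This is at most $\alpha$ for small $c_0$. \qed

\medskip
\noindent{\sc Proof of Corollary \ref{c:iid}}: Take $N=1$ and $B=n$. In \eqref{e:V}, use the signs of the $b$th observations of the two samples in place of the two scales. Under the null the $V_b$ are i.i.d.\ and symmetric, so the level is at most $\alpha$. The arcsine formula gives $|\mu_{ij}|\ge|(R_1-R_2)_{ij}|/\pi$. Lemma \ref{l:frob}, applied to each sample, gives $\max_e\Sigma_{ee}\le K$ and $\|\Sigma\|_F\le K\tau$ for some $K=K(\kappa)\ge1$. With $\gamma^2\le1/(4K)$, the upper bound follows from Lemma \ref{l:power} as before. For the lower bound, repeat the construction above with every $\theta_t$ and $\bar\varphi$ equal to 1. Use its increments as the second sample, and draw the first sample independently from $\mathbb P_0$. \qed

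\section{Section \ref{s:net}}\label{a:net}

Put $\bar E_e=\min\{E_e,p/\alpha\}$. If the step-up rule selects $r\ge1$ pairs, each of them has $\bar E_e\ge p/(\alpha r)$. If the threshold rule selects $e$, then $\bar E_e=p/\alpha$. Hence, as in \cite{WaR}, both error rates are at most
\begin{equation}\label{e:fdr}
\frac\alpha p\sum_{e\ {\rm null}}\E\bar E_e .
\end{equation}
Each term depends on the law of two components only.

\medskip
\noindent{\sc Proof of Theorem \ref{t:fdr}}: Apply Theorem \ref{t:dec} to a null pair $e$. Under the product law the $V_{e,b}$ are independent and centered, so $E_e$ has mean 1. The total variation error is at most $2n(mn)^{-2}$. Thus $\E\bar E_e\le1+(p/\alpha)\,2n(mn)^{-2}$, and \eqref{e:fdr} is at most $\alpha+1/n$. \qed

\medskip
\noindent{\sc Proof of Theorem \ref{t:reg}}: Fix a pair $e$, and let $i,j$ range over its two components. The increments of $(a^{-h_i}X_i(at))_i$, $t\in\Z$, have spectral density
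$$
f^a_{ij}(x)=2\pi c_{h_{ij}}\rho_{ij}a^{-\delta_{ij}}|1-e^{\ii x}|^2\sum_k|x+2\pi k|^{-1-2h_{ij}}g_{ij}\Big(\frac{x+2\pi k}a\Big).
$$
Let $f^0_{ij}=\rho_{ij}a^{-\delta_{ij}}\varphi_{h_{ij}}$ be the same expression with $g\equiv1$. Use (H3), treating $k=0$, $1\le|k|\le a$ and $|k|>a$ separately. For $|x|\le\pi$ this gives
$$
|f^a_{ij}(x)-f^0_{ij}(x)|\le Ca^{-\delta_{ij}-2h_{ij}}|x|\le C\zeta n^{-1/2}\{\varphi_{h_i}(x)\varphi_{h_j}(x)\}^{1/2}.
$$
By (H2), $f^a\succeq\kappa^{-1}\diag f^a$. So, for small $\zeta$, $f^0$ is the spectral density of a bivariate element of $\cH(2\kappa)$, and
$$
(1-C\zeta n^{-1/2})f^0\preceq f^a\preceq(1+C\zeta n^{-1/2})f^0 .
$$
Let $\mathbb P$ and $\mathbb Q$ be the laws of $n$ increments under $f^a$ and $f^0$. The eigenvalues of one covariance matrix relative to the other are $1+\theta_k$, $k\le2n$, with $|\theta_k|\le C\zeta n^{-1/2}$. Therefore
$$
\chi^2:=\E_{\mathbb Q}\Big(\frac{d\mathbb P}{d\mathbb Q}-1\Big)^2=\prod_k(1-\theta_k^2)^{-1/2}-1\le C\zeta^2\le1 .
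$$
If $X\in\cH(\kappa)$, simply take $\mathbb Q=\mathbb P$. By Proposition \ref{p:HfBm}$(i)$ for two components and by \eqref{e:size}, the sign arrays under $\mathbb Q$ are within $\beta:=Cm^{-4}n^{-5/2}$ of their product law.

Suppose that $e$ is null. Under the product law, $E_e$ has mean 1 and, by the computation in \eqref{e:flip}, second moment at most 2. Hence $\E_{\mathbb Q}\bar E_e\le1+\beta p/\alpha$ and $\E_{\mathbb Q}\bar E_e^2\le2+\beta(p/\alpha)^2\le C$. By the Cauchy--Schwarz inequality,
$$
\E_{\mathbb P}\bar E_e\le\E_{\mathbb Q}\bar E_e+(\chi^2\,\E_{\mathbb Q}\bar E_e^2)^{1/2}\le1+C(\zeta+1/n).
$$
The bound on the error rates follows from \eqref{e:fdr}.

Suppose instead that $n\rho_e^2\delta_e^2a^{-2\delta_e}\ge C\log m$. The correlation coefficient under $\mathbb Q$ is $\rho_ea^{-\delta_e}$. For $C$ large, \eqref{e:x} and \eqref{e:size} give $\bar x_e\ge21/\gamma$ and $\exp(c_1\bar x_e^2)\ge8p^2/\alpha^2$. Lemma \ref{l:strong} then yields
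$$
\mathbb Q(E_e<p/\alpha)\le\frac{\alpha^2}{4p^2}+\beta\le\frac{\alpha^2}{2p^2}.
$$
By the Cauchy--Schwarz inequality again, $\mathbb P(E_e<p/\alpha)\le\{(1+\chi^2)\,\mathbb Q(E_e<p/\alpha)\}^{1/2}\le\alpha/p$. A union bound over the pairs completes the proof. \qed

\end{document}
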